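# One transitivity condition suffices: 2-designs with a group transitive on intersecting block pairs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Devillers and Praeger classified the 2-designs with a group transitive on each of five sets of ordered pairs. We keep only one of these conditions, transitivity on pairs of intersecting blocks, weaken it to unordered pairs, and still obtain a complete classification. For $\lambda\ge2$ we also determine the groups. In particular, when $\lambda\ge2$, transitivity on ordered pairs of intersecting blocks implies the other four conditions.

## 1. Introduction

Let $\mathcal D$ be a $2$-$(v,k,\lambda)$ design with $2<k<v$, having $b$ blocks and $r$ blocks through each point. Let $G\le\operatorname{Aut}\mathcal D$. The design is *$G$-pairwise transitive* if $G$ is transitive on each of five sets of ordered pairs: distinct points, incident point–block pairs, non-incident point–block pairs, intersecting blocks, and disjoint blocks.

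Let $\Gamma$ be the graph on the blocks in which distinct blocks are adjacent when they meet. We call $G$ *edge-transitive* if it is transitive on the edges of $\Gamma$, that is, on unordered pairs of intersecting blocks.

### Previous results

* Kantor [13] classified the 2-transitive symmetric designs. Devillers and Praeger [11] extended this to all pairwise transitive 2-designs.
* Chen, Hua, Li and Wu [8] classified the *locally 2-homogeneous* designs. Here each point stabiliser is 2-homogeneous on the blocks through the point, and each block stabiliser is 2-homogeneous on the block.
* For $\lambda=1$, transitivity on intersecting lines was studied by Buekenhout and Delandtsheer; see [10] and the references in [11]. This case can also be deduced from the classification of flag-transitive linear spaces [4].
* Lu and Zhuang [18] and Lu [17] studied flag-transitive, point-primitive designs with block intersection numbers $0$ and $y\le10$. They settled the alternating, sporadic and exceptional socles.

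The hypotheses of [11] and of [8] each imply edge-transitivity. Each also gives 2-homogeneity on points immediately, so both proofs can start from the list of 2-transitive groups. We assume nothing about the action on points and put no bound on the parameters.

### New results

Write $AG_i(d,q)$ and $PG_i(d,q)$ for the designs of points and $i$-flats of affine and projective space.

**Theorem A.** *Suppose $\lambda\ge2$. Then $G$ is edge-transitive if and only if one of the following holds.*

1. *$\mathcal D$ is symmetric and $G$ is 2-transitive on points.*
2. *$\mathcal D=AG_{d-1}(d,q)$ with $d\ge3$, and either $G\ge ASL_d(q)$, or $(d,q)=(4,2)$ and $G=2^4{:}A_7$, or $(d,q)=(3,2)$ and $G$ is a 2-transitive $PSL_2(7)$.*
3. *$\mathcal D$ is the Hadamard $3$-$(12,6,2)$ design, the $2$-$(21,6,4)$ design of hyperovals, or the Witt $3$-$(22,6,1)$ design, and $G$ has socle $M_{11}$, $PSL_3(4)$ or $M_{22}$ respectively.*
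4. *$v\equiv3\pmod4$ is a prime power, $G$ is a 2-homogeneous subgroup of $A\Gamma L_1(v)$ of odd order, and $\mathcal D$ is the Paley design, its complement, or the design of all $(v-1)$-subsets.*
5. *$\mathcal D=AG_2(3,2)$ and $G=A\Gamma L_1(8)$.*

Cases 1–3 are $G$-pairwise transitive by [11]. In cases 4 and 5 no element of $G$ interchanges two intersecting blocks. This gives the following strengthening of the main theorem of [11].

**Corollary B.** *If $\lambda\ge2$ and $G$ is transitive on ordered pairs of intersecting blocks, then $\mathcal D$ is $G$-pairwise transitive.*

Adding the case $\lambda=1$, which we do not claim as new, gives the full list of designs.

**Theorem C.** *$\mathcal D$ admits an edge-transitive group if and only if it is a design in Theorem A, or $PG_1(d,q)$, or $AG_1(d,q)$, or a Hermitian unital, or a Lüneburg plane.*

Corollary B fails for $\lambda=1$. For example, $AG_1(3,q)$ has both parallel and skew pairs of lines.

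The main task is to prove 2-transitivity on points. There are two new tools. Lemma 4.2 shows that the nontrivial subdegrees have a common divisor exceeding $v^{2/3}$. Lemma 5.2 bounds $v$ in terms of the size of any nontrivial conjugacy class.

The proof depends on the classification of finite simple groups. Lemma 6.1 and parts of Sections 7 and 8 compare explicit bounds with published lists of maximal subgroups. No computer search is used.

## 2. Basic consequences of edge-transitivity

From now on $G$ is edge-transitive, $\alpha$ is a point, and $H=G_\alpha$. Intersecting blocks have a constant number $y$ of common points.

**Lemma 2.1.** *There are no repeated blocks, and $G$ is transitive on blocks and on points. If $G$ preserves a partition of the blocks with more than one part, then distinct blocks in the same part are disjoint.*

*Proof.* Any two points lie in a block, so $\Gamma$ is connected. If $y=k$, all blocks would have the same points, contrary to $k<v$. Since $r\ge k\ge3$, the graph contains a triangle. A connected, non-bipartite, edge-transitive graph is vertex-transitive, and point-transitivity follows by Block's lemma. Finally, if one edge lay inside a part, then all edges would, and $\Gamma$ would be disconnected. ∎

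The valency of $\Gamma$ is $k(r-1)/y$, and double counting gives
$$r(k-1)=\lambda(v-1),\qquad (r-1)(y-1)=(k-1)(\lambda-1).\tag{1}$$
In particular $y=1$ if and only if $\lambda=1$.

Suppose $b>v$. Let $N$ be the point–block incidence matrix and $A$ the adjacency matrix of $\Gamma$. Then $N^{\mathsf T}N=kI+yA$ has eigenvalues $rk$, $r-\lambda$ and $0$. Rational eigenvalues of $A$ are integers, so there are integers $m\ge2$ and $s$ with
$$k=my,\qquad r-\lambda=y(m+s-1).\tag{2}$$
The eigenvalues of $A$ are $m(r-1)$, $s-1$ and $-m$. As $N^{\mathsf T}N$ is singular, $\Gamma$ is not complete. Its complement therefore has a negative eigenvalue, which must be $-s$. Hence $s\ge1$.

**Lemma 2.2.** *If $b>v$, then $G$ is flag-transitive.*

*Proof.* Take an orbit on flags, with $k_1$ flags on each block and $r_1$ on each point, and let $N_1$ be its $v\times b$ indicator matrix. By edge-transitivity, $N_1^{\mathsf T}N_1=k_1I+y_1A$ for some $y_1\ge0$. This matrix is singular, and $-m$ is the only negative eigenvalue of $A$. So $k_1=my_1$. Taking row sums gives $k_1r_1=k_1+y_1m(r-1)=k_1r$. Thus $r_1=r$. ∎

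## 3. Symmetric designs and linear spaces

We use Kantor's theorem [12] on 2-homogeneous groups that are not 2-transitive. Such a group has odd order and prime power degree $q\equiv3\pmod 4$, and is a subgroup of $A\Gamma L_1(q)$ containing the translations.

**Proposition 3.1.** *If $b=v$, then $(\mathcal D,G)$ is as in case 1 or 4 of Theorem A, with $\lambda=1$ allowed. All these groups are edge-transitive.*

*Proof.* Edge-transitivity now means 2-homogeneity on blocks. Since $N$ is invertible, the permutation characters on points and blocks coincide. So 2-transitivity on blocks is equivalent to case 1.

Otherwise $G$ is a soluble primitive group of odd order on blocks, and its translation subgroup is regular on both points and blocks. In a soluble primitive group the complements to the socle are conjugate, so the two actions are equivalent. A block stabiliser therefore has three orbits on the point set $\mathbb F_v$: zero, the nonzero squares and the non-squares. The block is a union of these orbits, which gives case 4. Conversely, in case 4 the blocks are the translates of such a union, so $G$ is 2-homogeneous on them. ∎

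**Proposition 3.2.** *If $\lambda=1$, then $\mathcal D$ is $PG_1(d,q)$, $AG_1(d,q)$, a Hermitian unital or a Lüneburg plane. If also $b>v$ and $G$ is of affine type, only $AG_1(d,q)$ and the Lüneburg planes occur. All four families admit edge-transitive groups.*

*Proof.* If $b=v$, use Proposition 3.1 and [13]. The only plane in case 4 is $PG_1(2,2)$.

Let $b>v$. Then $G$ is flag-transitive, and $H$ is 2-homogeneous on the $r$ lines through $\alpha$. So the order of the group induced on these lines is divisible by $r(r-1)/2$, and by $r(r-1)$ unless $r\equiv3\pmod4$.

By [4], with proofs completed in [15, 19], either $\mathcal D$ is as asserted, or $G\le A\Gamma L_1(v)$, or $\mathcal D$ appears in the following table, where $q=p^f$.

| $\mathcal D$ | $r$ | $\lvert H\rvert$ divides |
|---|---|---|
| Ree unital, $p=3$ | $q^2$ | $q^3(q-1)f$ |
| Witt–Bose–Shrikhande space, $p=2$, $q\ge8$ | $q+1$ | $2(q+1)f$ |
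| nearfield plane of order 9 | 10 | 3840 |
| Hering plane; Hering spaces | 28; 91 | 2184 |

Every row violates the divisibility condition.

Let $G\le A\Gamma L_1(v)$. The translation subgroup is intransitive on lines, so by Lemma 2.1 the lines through $0$ are subgroups. They form a spread, so $k=p^a$ and $v=k^t$ for some $a\ge 1$ and $t\ge2$. The group $H$ has a cyclic normal subgroup of index dividing $at$, which acts trivially or regularly on the spread. Hence $r-1=k+\dots+k^{t-1}$ divides $2at$, and divides $at$ unless $r\equiv3\pmod4$.

If $t\ge3$, then $r-1\ge k(t+1)>2at$. So $t=2$ and $k\mid4a$. Thus $4\mid k$, whence $k\mid2a$ and $k=4$. The design is $AG_1(2,4)$.

Conversely, the groups $PGL_{d+1}(q)$, $AGL_d(q)$, $PGU_3(q)$ and $q^4{:}Sz(q)$ are point-transitive on the respective designs, and their point stabilisers are 2-transitive on the lines through the point. ∎

## 4. Reduction to almost simple groups

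**In Sections 4, 5, 7 and 8 we assume $b>v$ and $\lambda\ge2$.** Thus $y\ge2$. Parts (a)–(f) of the next lemma are standard calculations for quasi-symmetric designs; compare [20].

**Lemma 4.1.**

* (a) $(m-1)(\lambda-y)=s(y-1)$ and $r=m\lambda+s$.
* (b) $\lambda(v-mk)=y(m-1)(s-1)$. In particular $v\ge m^2y$.
* (c) $v-1<(k-1)^2/(y-1)$. In particular $v<k^2/(y-1)\le2mk$.
* (d) $r\le v-1$ and $\lambda\le k-1$.
* (e) $v<m(r-1)$.
* (f) The number $\mu=(m-1)s(s-1)/(m\lambda)$ is an integer. Given two disjoint blocks, exactly $\mu+m-1-s$ blocks are disjoint from both.
* (g) $r(r-1)$ divides $2y|H|$, and $2|H|\ge r(r-1)/y>v$.

*Proof.* By (1), $(r-\lambda)(y-1)=(k-y)(\lambda-1)$. Substituting (2) gives (a), and so $\lambda>y$. Substituting (a) into $\lambda(v-1)=r(k-1)$ gives (b). Part (c) follows from (1) and $r/\lambda<(r-1)/(\lambda-1)$.

The blocks through $\alpha$, with $\alpha$ deleted, have the nonsingular Gram matrix $(k-y)I+(y-1)J$. This gives (d). For (e),
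$$v-mk\le(m-1)(s-1)<m\bigl(\lambda-1+y(s-1)\bigr)=m(r-1)-mk.$$

The complement of $\Gamma$ has valency $k'=b-1-m(r-1)=m-1+r(v-mk)/k$. Its adjacency matrix $A'$ satisfies $(A'-(m-1)I)(A'+sI)=\mu J$ for some $\mu$. The diagonal entries give $\mu=k'-(m-1)s$, which has the stated value by (a) and (b). The entry at a pair of disjoint blocks gives the rest of (f).

Finally, the number $vr(r-1)/(2y)$ of edges divides $|G|=v|H|$. Together with $r>k$ and (e), this gives (g). ∎

If $s=1$, then $v=mk$, $k'=m-1$ and $\mu=0$. The blocks then fall into $r=(v-1)/(m-1)$ parallel classes of size $m$, and blocks in different classes meet.

Let $n$ be the greatest common divisor of the lengths of the $H$-orbits on the points other than $\alpha$, and put $e=(v-1)/n$. Then $n$ divides $v-1$, $|H|$, and the size of every $H$-invariant set of points not containing $\alpha$. Also $e=1$ exactly when $G$ is 2-transitive.

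**Lemma 4.2.** *The integer $e$ divides both $m-1$ and $y-1$. Consequently*
$$(e+1)^3\le v,\qquad\text{equivalently}\qquad n\ge v^{2/3}+v^{1/3}+1.\tag{3}$$

*Proof.* Let $\Delta$ be an orbit on ordered pairs of distinct points, of valency $d$. Every block contains the same number of pairs from $\Delta$, and every pair lies in $\lambda$ blocks. So this number is $k(k-1)d/(v-1)$. By flag-transitivity it is divisible by $k$.

Similarly, every intersection of two adjacent blocks contains the same number of pairs from $\Delta$, and every pair lies in $\binom\lambda2>0$ such intersections. So $y(y-1)d/(v-1)$ is an integer.

Hence $v-1$ divides $d\cdot\gcd(k-1,y(y-1))=d\cdot\gcd(m-1,y-1)$ for every $d$. This proves the first claim. Then $m,y\ge e+1$, and Lemma 4.1(b) gives (3). ∎

**Lemma 4.3.** *$G$ is primitive on points, of affine or almost simple type.*

*Proof.* Suppose there is a block of imprimitivity of size $c$ with $1<c<v$. Then $c\equiv v\equiv1\pmod n$, so also $v/c\equiv1\pmod n$. This gives $v>n^2$, contrary to (3).

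We now apply the O'Nan–Scott theorem. If $G$ preserves a product structure with $v=c^t$, $c\ge5$ and $t\ge2$, then the Hamming neighbours of $\alpha$ give $n\le t(c-1)<v^{2/3}$.

Suppose $G$ is of diagonal type, with socle $T^t$ and $v=|T|^{t-1}$. If $t\ge3$, the orbits of $\alpha$ under the $t$ factors give $n\le t(|T|-1)<v^{2/3}$. If $t=2$, then $n$ divides $2|T||\operatorname{Out}T|$ and is coprime to $|T|$, so $n\le|\operatorname{Out}T|<v^{2/3}$. Each case contradicts (3). ∎

**Proposition 4.4.** *If $G$ is of affine type, then case 2 or 5 of Theorem A holds.*

*Proof.* Write $G=V{:}H$, where $V$ is a regular elementary abelian $p$-group. Since $b>v$, the group $V$ is intransitive on blocks. By Lemma 2.1, a translation taking one point of a block to another fixes that block. So the blocks through $0$ are subgroups $U_1,\dots,U_r$, and $H$ is 2-homogeneous on them.

Both $v/k$ and $m=k/y$ are powers of $p$, and $m\le v/k<2m$. Hence $v=mk$ and $s=1$. It follows that $U_i+U_j=V$ for $i\ne j$, and that $r(m-1)=v-1$. The annihilators $U_i^\perp$ therefore form a spread of the dual group $V^*$, with members of order $m$.

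We claim that they are the 1-spaces of an $\mathbb F_m$-structure on $V^*$. This is clear if $m=2$. If $m>2$, their cosets form a linear space on which $G^*=V^*{:}H$ is edge-transitive. It has $m^2y>m^2$ points, so by Proposition 3.2 it is isomorphic to $AG_1(d,m)$. Let $T$ be the translation group of this affine space. The flag-transitive group $G^*$ is primitive, so the normal $p$-subgroup $TV^*$ of $TG^*$ is regular. Thus $T=V^*$, which proves the claim.

Consequently $\mathcal D=AG_{d-1}(d,m)$ with $d\ge3$, and $H\le\Gamma L_d(m)$ is 2-homogeneous on hyperplanes. If it is 2-transitive, then by Cameron and Kantor [7] it contains $SL_d(m)$ or is $A_7<GL_4(2)$.

Otherwise, by Proposition 3.1, the point–hyperplane design of $PG(d-1,m)$ is a Paley design. Then $m=2$, and $r=2^d-1$ is a prime power, hence a prime. So $H$ normalises a Singer cycle, and $r(r-1)/2\le|H|\le rd$. This forces $d=3$ and $H=7{:}3$. ∎

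## 5. A bound from conjugacy classes

We may now assume that $G$ is almost simple, with socle $S$. Call an automorphism a *dilatation* if it maps each block to itself or to a disjoint block.

**Lemma 5.1.** *Let $x\ne1$ be a dilatation. Every point moved by $x$ lies in exactly $\lambda$ fixed blocks, and $x$ fixes at most one point. Moreover, $S$ is transitive on blocks.*

*Proof.* Every block through a fixed point is fixed. If $\beta$ is moved, the fixed blocks through $\beta$ are exactly those containing $\beta$ and $\beta^x$.

Suppose $x$ fixes distinct points $\gamma$ and $\gamma'$. For each moved point $\beta$, the $\lambda$ fixed blocks through $\beta$ are the blocks containing $\beta,\gamma$, and are also the blocks containing $\beta,\gamma'$. So they are all the blocks containing $\gamma,\gamma'$. Thus a block through $\gamma$ and $\gamma'$ contains every moved point. But a moved block consists of $k$ moved points, a contradiction.

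If $S$ were intransitive on blocks, all its elements would be dilatations by Lemma 2.1. Then $S$ would be regular or Frobenius on points. Neither is possible for the socle of an almost simple primitive group. ∎

**Lemma 5.2.** *Let $R\subseteq G\setminus\{1\}$ be nonempty and closed under conjugation and inversion, and put $\rho=|R|$. Then*
$$v\le\rho,\qquad\text{or}\qquad R\cap H=\varnothing,\quad v<\rho^{5/4}\quad\text{and}\quad v<(2|G|)^{5/12}.\tag{4}$$

*Proof.* Assume $\rho<v$.

*Step 1: the elements of $R$ are dilatations without fixed points.* The number of elements of $R$ taking a block $B$ to a block $C$ is $G$-invariant and symmetric in $B$ and $C$. So it is constant on the edges of $\Gamma$. If it were positive, then $\rho\ge m(r-1)>v$. Hence every $x\in R$ is a dilatation. If $x$ had a fixed point, that point would be unique and so fixed by $C_G(x)$. This would give $\rho\ge v$.

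*Step 2: restrictions on the parameters.* Fix $x\in R$. By Lemmas 5.1 and 4.1(b), the number of blocks fixed by $x$ is
$$\lambda v/k=m\lambda+(m-1)(s-1)/m.$$
Thus $s=1+mu$ for an integer $u\ge0$. If $u=0$, then $x$ fixes every parallel class. The kernel of the action on classes then contains $S$, contrary to Lemma 5.1. So $u\ge1$.

Lemma 4.1(a) now reads $(m-1)(\lambda-1)=m(u+1)(y-1)$. Hence, for an integer $w\ge1$,
$$\lambda=1+mw,\qquad w(m-1)=(u+1)(y-1).\tag{5}$$

A moved block $B$ meets exactly $k\lambda/y=m\lambda$ fixed blocks. The other $(m-1)u$ fixed blocks are disjoint from both $B$ and $B^x$. By Lemma 4.1(f),
$$(m-1)us/\lambda+m-1-s\ge(m-1)u.$$
Since $s>m-1$, this forces $s>\lambda$, that is, $u>w$.

By Lemma 4.1(b), $\lambda$ divides $yu(m-1)$. By (5),
$$w(m-1)=\lambda-(w+1),\qquad yu=\lambda-(w+y-u).$$
So $\lambda$ divides $(w+1)(w+y-u)$. If $u<w+y$, this number is positive and at most $u(y-1)<\lambda$, which is impossible. Therefore $u\ge w+y$.

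*Step 3: the two bounds.* Put $a=u+1$. Then $a\ge y+2$, so $a(y-1)\ge y^2$. By (5), $m\le a(y-1)+1$, which gives $m^2\le a^2y(y-1)$. Lemma 4.1(c) then gives $v<a^2y^3$, and hence $v^2<(ay)^5$. Since $r=\lambda+ka$, parts (g) and (c) of Lemma 4.1 give
$$2|H|>\frac{k^2a^2}{y}>\frac{va^2(y-1)}{y}\ge vay>v^{7/5}.$$
Thus $2|G|>v^{12/5}$.

For each block $B$ through $\alpha$, consider the subset $R\cap G_B$ of $R$. These $r$ subsets have a constant size $c_1$. By edge-transitivity their pairwise intersections have a constant size $c_2$. As $x$ fixes some but not all of the blocks through $\alpha$, we have $c_1>c_2$. Their Gram matrix is therefore nonsingular, and $r\le\rho$.

Finally, $mw>a(y-1)\ge y^2$, so $r>m^2w>y^4/w\ge(y/w)^4$. Hence
$$v<rk/\lambda<ry/w<r^{5/4}\le\rho^{5/4}.\qquad∎$$

## 6. Subgroups of small index in groups of Lie type

This section is purely group-theoretic. Let $G$ be almost simple with socle $S$ of Lie type over $\mathbb F_q$, where $q=p^f$. We write $L_d^+=L_d=PSL_d$ and $L_d^-=U_d=PSU_d$. We exclude ${}^2F_4(2)'$ and all groups isomorphic to an alternating group or to some $L_2(q')$. We regard $U_4(2)$ as $PSp_4(3)$, and $G_2(2)'$ as $U_3(3)$.

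Let $R$ be the set of $G$-conjugates of long root elements. Its size $\rho$ is given below, and is doubled if $G$ interchanges long and short roots.

| $S$ | number of long root elements |
|---|---|
| $L_d^\epsilon(q)$ | $(q^d-\epsilon^d)(q^{d-1}-\epsilon^{d-1})/(q-\epsilon)$ |
| $PSp_d(q)$ | $q^d-1$ |
| $\Omega_{2l+1}(q)$ | $(q^{2l}-1)(q^{2l-2}-1)/(q^2-1)$ |
| $P\Omega^\epsilon_{2l}(q)$ | $(q^l-\epsilon)(q^{l-2}+\epsilon)(q^{2l-2}-1)/(q^2-1)$ |
| ${}^2B_2(q)$; ${}^2G_2(q)$; $G_2(q)$ | $(q^2+1)(q-1)$; $(q^3+1)(q-1)$; $q^6-1$ |
| ${}^3D_4,\ {}^2F_4,\ F_4,\ E_6^\pm,\ E_7,\ E_8$ | less than $2q^a$, where $a=10,11,16,22,34,58$ |

**Lemma 6.1.** *Let $H$ be a core-free, non-parabolic maximal subgroup of $G$, of index $v$, satisfying (4). Up to automorphisms of $S$, one of the following holds.*

* (a) $S\cong P\Omega_d^\epsilon(q)$ with $d\ge5$, where $q$ is odd if $d$ is odd, and $H$ stabilises a nonsingular 1-space.
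* (b) $S=Sp_{2l}(q)$ with $q$ even, and $H$ has type $O_{2l}^\pm(q)$.
* (c) $S=G_2(q)$ and $H$ has type $SL_3^\pm(q)$, or $S$ is $\Omega_7(q)$ or $Sp_6(q)$ and $H$ has type $G_2(q)$.
* (d) $S=U_d(q)$ with $d$ even, and $H$ stabilises a nondegenerate 1-space.
* (e) $S=\Omega_{2l}^+(2)$ with $l\ge4$, and $H$ stabilises an anisotropic 2-space.
* (f) $S=L_3(q_0^2)$ and $H$ has type $GL_3^\pm(q_0)$.
* (g) $(S,v)$ is one of the numerical entries in the third column of Table 1.

*Proof.* Condition (4) implies $|H|^3\ge|G|$. The maximal subgroups with this property are listed by Yin, Lan, Liu and Chen [21, Theorems 1.1–1.4] for classical socles, and by Alavi, Bayat and Daneshkhah [1, Theorem 1.2] for exceptional socles. Both lists extend work of Alavi and Burness [2]. We compare their indices with (4), taking orders from [3, 9, 14].

*Step 1.* The following subgroups contain long root elements, so for them (4) means $v\le\rho$.

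* Non-parabolic reducible subgroups of $L_d(q)$ have index at least $q^{d-1}(q^d-1)/(q-1)>\rho$. Those of $PSp_d(q)$ have index at least $q^{d-2}(q^d-1)/(q^2-1)>\rho$.
* In $U_d(q)$, the stabiliser of a nondegenerate 1-space has $v/\rho=q^{d-1}/(q^{d-1}+(-1)^d)$, which gives (d). For nondegenerate $j$-spaces with $2\le j<d/2$, we have $v>q^{4d-8}/2>\rho$.
* In an orthogonal group of dimension $d\ge7$, the stabiliser of a nondegenerate 2-space of type $\eta$ has
$$\frac v\rho=\frac{q^{2l-2}(q+\eta)}{2(q^{l-1}-\epsilon\eta)(q^{l-2}+\epsilon)}\quad(d=2l),\qquad \frac v\rho=\frac{q^{2l-1}(q+\eta)}{2(q^{2l-2}-1)}\quad(d=2l+1).$$
This exceeds 1 except in (e). Stabilisers of nonsingular 1-spaces give (a).
* Subfield subgroups of the same untwisted type, including unitary subgroups of linear groups, have $v>\rho$ except possibly in (f).
* The subgroups $B_4(q)$ and $C_4(q)$ of $F_4(q)$ have index $q^8(q^8+q^4+1)>\rho$. They are not maximal when $G$ interchanges root lengths. The subgroup $F_4(q)$ of $E_6^\epsilon(q)$ has index $q^{12}(q^5-\epsilon)(q^9-\epsilon)/(3,q-\epsilon)>\rho$.

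*Step 2.* Table 1 treats the subgroups not conjugate in $\operatorname{Aut}S$ to one in Step 1. Its second column is an upper bound for $v$ implied by (4). In small rank this uses $|G|\le2fq^{\dim S}$ and the inequality $(4f)^{5/12}\le q^{2/3}$ for $q\ge3$. The third column lists all remaining subgroups within that bound. To assist checking, the last column records the principal competitors, all of which exceed the bound.

**Table 1.**

| $S$ | bound | within the bound | principal competitors and their indices |
|---|---|---|---|
| $L_3(q)$ | $\rho$ | $L_3(4)$: 56 | $SO_3(q)$: $q^2(q^3-1)/(3,q-1)$; 144 for $q=3$ |
| $U_3(q)$ | $q^4$ | $U_3(3)$: 36, 63; $U_3(5)$: 50, 175 | $SO_3(q)$: $q^2(q^3+1)/(3,q+1)$; 416 for $q=4$; 750 for $q=5$ |
| $L_4^\epsilon(q)$ | $q^7$ | $Sp_4(q)$; $L_4(3)$: 2106; $U_4(3)$: 162, 567, 1296 | $GL_2(q^2)$: $q^4(q^3-\epsilon)(q-\epsilon)/2$; 2835 in $U_4(3)$ |
| $L_d^\epsilon(q)$, $d\ge5$ | $\rho^{5/4}$ | $U_6(2)$: 1408 | $Sp_6(q)$: $q^6(q^3-\epsilon)(q^5-\epsilon)/(3,q-\epsilon)$; 1408 in $U_5(2)$ |
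| $PSp_4(q)$ | $q^5$ | $Sp_2(q)\wr2$, $Sp_2(q^2)$, $O_4^\pm(q)$; $PSp_4(3)$: 27 | $Sz(q)$: $q^2(q^2-1)(q+1)$; 4875 for $q=5$ |
| $PSp_d(q)$, $d\ge6$ | $\rho^{5/4}$ | $O_d^\pm(q)$; $G_2(q)$ for $d=6$ | $Sp_{d/2}(q^2)$: over $q^{d^2/4}/4$; 960 in $Sp_6(2)$ |
| $P\Omega_d^\epsilon(q)$, $d\ge7$ | $\rho^{5/4}$ | $G_2(q)$ for $d=7$; $\Omega_7(3)$: 3159, 12636, 28431; $\Omega_8^+(2)$: 960; $P\Omega_8^+(3)$: 28431, 1166400; $\Omega_{10}^-(2)$: 104448 | nondegenerate $j$-spaces, $3\le j\le d/2$: over $q^{j(d-j)}/4$; $GL_{d/2}^\pm(q)$, $d\ge10$: over $q^{d(d-2)/4}/4$; 11200 in $\Omega_8^+(2)$ |
| $G_2(q)$ | $q^7$ | $SL_3^\pm(q)$; $G_2(4)$: 416 | ${}^2G_2(q)$: $q^3(q^3-1)(q+1)$ |
| ${}^2B_2(q)$, ${}^2G_2(q)$ | $\rho$ | none | 560 in ${}^2B_2(8)$; $2\times L_2(q)$: $q^2(q^2-q+1)$ |
| ${}^3D_4$, ${}^2F_4$, $F_4$ | $\rho^{5/4}$ | none | $G_2$, $B_2$, $D_4$: over $q^{14}$, $q^{15}$, $q^{24}/6$ |
| $E_6^\pm$, $E_7$, $E_8$ | $\rho^{5/4}$ | none | $D_5^\pm T_1$, $E_6^\pm T_1$, $A_1E_7$: over $q^{31}$, $q^{51}$, $q^{110}$; $Fi_{22}$ in ${}^2E_6(2)$: over $2^{30}$ |

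The infinite families in the third column fall under (a)–(c). This uses $L_4^\pm(q)\cong P\Omega_6^\pm(q)$, the isomorphism $PSp_4(q)\cong\Omega_5(q)$ for odd $q$, and the graph automorphism of $Sp_4(q)$ for even $q$. ∎

## 7. The group is 2-transitive on points

We return to the design, with $G$ almost simple.

**Proposition 7.1.** *$G$ is 2-transitive on points.*

Suppose not. Then $e\ge2$ and $v\ge27$. We contradict (3) in all but two cases, which are excluded by the parameters. Bounding $n$ by means of subdegrees follows the method of Saxl [19].

### 7.1. Alternating groups

Let $S=A_c$ with $c\ge7$. The groups $A_5$ and $A_6$ are covered in §7.3.

In the action on 2-subsets, $n\le2(c-2)$. So $e\ge(c+1)/4$, and
$$(e+1)^3\ge(c+5)^3/64>c(c-1)/2=v.\tag{6}$$
In the action on $j$-subsets with $3\le j<c/2$, we have $n\le j(c-j)\le c^2/4$ and $v^{1/3}\ge(c-1)/2$. This also contradicts (3).

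Otherwise $H$ is transitive on the $c$ letters. Apply (4) to the 3-cycles, so that $\rho=c(c-1)(c-2)/3$.

* If $H$ is imprimitive with parts of size at least 3, it contains 3-cycles. Then $v\le\rho$ leaves $(c,v)=(8,35)$ and $(10,126)$.
* If the parts have size 2, then $v=(c-1)!!<\rho^{5/4}$ leaves $(8,105)$.
* If $H$ is primitive, Bochert's bound $v\ge\frac12\lfloor(c+1)/2\rfloor!$ gives $c\le14$. The primitive groups of these degrees leave only the 2-transitive actions of degree 15, and $v=120$ with $c\le9$.

For $v=35,126,105,120$, the values of $\gcd(v-1,c!)$ are $2,25,8,7$. Each contradicts (3).

### 7.2. Sporadic groups and the Tits group

Take $R$ to be the class $3A$ for $Suz$, $Co_1$ and $Ly$, and the class $2A$ otherwise. By the lists of maximal subgroups [9, 22], every primitive action that is not 2-transitive and satisfies (4) and $v^2<2|G|$ has one of the following degrees.

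| $S$ | $v$ | $S$ | $v$ |
|---|---|---|---|
| $M_{11}$ | 55 | $Co_1$ | 98280, 1545600, 8292375, 8386560, 46621575, 75348000 |
| $M_{12}$ | 66, 144, 220, 396 | $He$ | 2058, 8330 |
| $M_{22}$ | 77, 176, 231, 330, 616, 672 | $Ru$ | 4060, 188500, 417600, 424125 |
| $M_{23}$ | 253, 506, 1288, 1771 | $O'N$ | 122760 |
| $M_{24}$ | 276, 759, 1288, 1771, 2024, 3795 | $Fi_{22}$ | 3510, 14080 |
| $J_1$ | 266 | $Fi_{23}$ | 31671, 137632 |
| $J_2$ | 100, 280, 315 | $Fi_{24}'$ | 306936, 4860485028, 14081405184 |
| $J_3$ | 6156 | $HN$ | 1140000, 1539000 |
| $J_4$ | 173067389, 3980549947 | $Ly$ | 8835156, 9606125 |
| $HS$ | 100, 1100, 3850, 4125, 5600, 5775 | $Th$ | 143127000, 283599225 |
| $McL$ | 275, 2025, 7128, 15400, 22275 | $\mathbb B$ | 13571955000 |
| $Suz$ | 1782, 22880, 32760 | $\mathbb M$ | 97239461142009186000 |
| $Co_3$ | 11178, 48600, 128800, 170775 | ${}^2F_4(2)'$ | 1600, 1755 |
| $Co_2$ | 2300, 46575, 47104, 56925, 476928 | | |

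In each case $\gcd(v-1,|\operatorname{Aut}S|)<v^{2/3}+v^{1/3}+1$, except for $(HS,100)$, $(M_{23},253)$ and $(M_{24},276)$. These actions have rank 3. Their nontrivial subdegrees are respectively $\{22,77\}$; $\{42,210\}$ or $\{112,140\}$; and $\{44,231\}$. The resulting values $n=11,42,28,11$ all violate (3).

### 7.3. The groups $L_2(q)$

We use Dickson's list of subgroups. The parabolic action is 2-transitive, and the action on pairs of projective points is excluded by (6) with $c=q+1$.

Suppose $H$ normalises a non-split torus. Then $v=q(q-1)/2$ and $|H|$ divides $2f(q+1)$. The condition $27\le v<2|H|$ leaves $q=8,9,16,32$.

* For $q=8$, (3) forces $e=2$, which does not divide $v-1=27$.
* For $q=9$ and $16$, $n$ divides $5$ and $17$ respectively, contrary to (3).
* For $q=32$, we must have $|H|=330$ and $e=3$. Lemma 4.1(g) gives $r(r-1)=660y$, and flag-transitivity gives $r\mid330$. The only solution is $r=165$, $y=41$. But then $e\nmid y-1$.

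Suppose $q=q_0^2$ and $H$ stabilises a subline. Put $\delta=(2,q-1)$, so that $v=q_0(q+1)/\delta$. There are $q-1$ sublines in the orbit tangent to the given one, that is, obtained from it by a unipotent element fixing one of its points. Hence $n$ divides $\delta(v-1)-q_0(q-1)=2q_0-\delta$, which is less than $v^{2/3}$.

The other subfield subgroups contain unipotent elements and have index greater than $q^2$. They violate (4) for the set of $q^2-1$ nontrivial unipotent elements.

For $H\cap S=A_4$, $S_4$ or $A_5$, the condition $27\le v<2|H|$ leaves only $q=19$ and $v=57$. There $n\mid4$.

### 7.4. Parabolic actions of the other groups of Lie type

Let $P=H\cap S$ be parabolic. It is obtained by deleting one $G$-orbit of $t\le3$ nodes from the diagram. The twisted rank is at least 2, since $G$ is not 2-transitive.

Suppose first that $P$ is conjugate to its opposite. The conjugates opposite to $P$ form an $H$-invariant set of size $|O_p(P)|$, so $n$ is a power of $p$; compare [16]. For a deleted simple reflection $\sigma$, let $q_\sigma$ be the order of its root group. By the Bruhat decomposition, $|P\sigma P:P|$ is $q_\sigma$ times an integer congruent to 1 modulo $p$. The $t$ suborbits of this form have equal size, and their union is $H$-invariant. So $n\le tq_\sigma$. If $t=1$, then $v>q_\sigma^2$. If $t\ge2$, then $q_\sigma=q$ and $v\ge(q+1)^t>(tq)^{3/2}$. Both contradict (3).

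Write $[i]=(q^i-1)/(q-1)$. Up to graph automorphisms, the following actions remain.

* **$L_d(q)$ on $j$-spaces with $3\le j<d/2$, and $E_6(q)$ on the cosets of $P_3$.** Here $v>\rho$ and $H$ contains root elements, contrary to (4).
* **$L_d(q)$ on 2-spaces, $d\ge5$.** The subdegrees are $q(q+1)[d-2]$ and $q^4[d-2][d-3]/(q+1)$. So $e=([d]+q)/g$, where $g=\gcd((q+1)^2,[d-3])$. We have $g=q+1$ for $d=5$, $g=1$ for $d=6$, and $g\le(q+1)^2$ always. In each case $g^3\le q(q+1)[d]$. Hence $e^3>[d]^2/(q(q+1))>v$.
* **$P\Omega_{2l}^+(q)$ on one family of maximal singular subspaces, $l\ge5$ odd.** Two subdegrees are $q[l][l-1]/(q+1)$ and $q^{(l-1)(l-2)/2}[l]$. So $n\le q[l]<2q^l$, whereas $v>q^{2l}$.
* **$E_6(q)$ on the cosets of $P_1$.** The subdegrees are $q(q^3+1)[8]$ and $q^8(q^4+1)[5]$. So $n=q(q^4+1)$, whereas $v>q^{16}$.

The last three cases contradict (3).

### 7.5. The cases of Lemma 6.1

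**(a)** Here $p\mid v$, so $p\nmid n$. We count the points of the orbit perpendicular to $\alpha$.

For odd $q$, this number is a power of $q$ times $(q^{\lfloor(d-1)/2\rfloor}\pm1)/2$. This gives $n<\sqrt v$.

For even $q$ and $d=2l$, the number is $q^{2l-2}-1$, and $v=q^{l-1}(q^l-\epsilon)$. So $n$ divides $q-1-\epsilon q^{l-1}$, and $n<2q^{l-1}<v^{2/3}$.

**(b)** The points are the $v=q^l(q^l+\epsilon)/2$ quadratic forms of type $\epsilon$ with a given polarisation. We have $q\ge4$, since $q=2$ gives a 2-transitive action. Given a form $Q$, the forms $Q+(\,\cdot\,,z)^2$ with $z\ne0$ and $Q(z)=0$ make up an invariant set of size $(q^l-\epsilon)(q^{l-1}+\epsilon)$. Also $v-1=(q^l-\epsilon)(q^l/2+\epsilon)$. Hence $e$ is a multiple of $(q^l/2+\epsilon)/g$, where
$$g=\gcd(q^{l-1}+\epsilon,\ q/2-1).$$

If $l\ge3$, then $e>q^{l-1}$, contrary to (3). If $l=2$, then $g\mid2+\epsilon$, and (3) fails unless $q=8$, $v=2080$ and $e=11$. In that case Lemma 4.2 and $m^2y\le v$ give $m=y=12$. Lemma 4.1(c) then gives $v-1<1859$, a contradiction.

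**(c)** The action of $G_2(q)$ is the restriction of an action of $\Omega_7(q)$ in (a), or of $Sp_6(q)$ in (b). The action on the cosets of $G_2(q)$ is, through the spin representation, the restriction of the action of $P\Omega_8^+(q)$ in (a). These embeddings extend to field automorphisms, which are the only outer automorphisms preserving the class of $H\cap S$. So the sets used above are still $H$-invariant, and the same contradictions follow.

**(d)** Again $p\nmid n$. There are $q^{d-2}(q^{d-1}+1)/(q+1)$ points perpendicular to $\alpha$. So $n\le(q^{d-1}+1)/(q+1)<\sqrt v$.

**(e)** Here $v=2^{2l-3}(2^l-1)(2^{l-1}-1)/3>2^{4l-6}$. Each nonsingular vector lies in $2^{l-2}(2^{l-1}-1)$ anisotropic 2-spaces. Counting those that meet $\alpha$ gives $n<3\cdot2^{2l-3}<v^{2/3}$.

**(f)** Here $v=q_0^3(q_0^3+\epsilon)(q_0^2+1)/(3,q_0+\epsilon)$, which is divisible by $2$, by $p$ and by $q_0+\epsilon$. Also $|H|$ divides $2f|PGL_3^\epsilon(q_0)|$. Hence $n\le(f/2)(q_0-\epsilon)(q_0^3-\epsilon)<v^{2/3}$.

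**(g)** In the order of Table 1, the values of $\gcd(v-1,|\operatorname{Aut}S|)$ are
$$5;\quad 7,2,7,6;\quad 5,7,2,35;\quad 21;\quad 2;\quad 2,35,10,7,10,13,7;\quad 5.$$
Each is less than the corresponding $v^{2/3}$.

This proves Proposition 7.1. ∎

## 8. The 2-transitive almost simple groups

We cannot yet apply [11], because we have no information on disjoint block pairs or non-incident point–block pairs. We use the list of 2-transitive groups [6] directly.

**Proposition 8.1.** *If $G$ is almost simple, then $(\mathcal D,G)=(AG_2(3,2),PSL_2(7))$ or case 3 of Theorem A holds.*

*Proof.* We have $S\ne A_v$. Otherwise all $k$-sets would be blocks, and two of them would meet in one point.

**The case $s=1$.** By Lemma 5.1, $G$ acts faithfully on the $r$ parallel classes. This action is 2-homogeneous, hence 2-transitive. The pairs of distinct 2-transitive degrees of an almost simple group are
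$$(5,6),\ (6,10),\ (7,8),\ (7,15),\ (8,15),\ (11,12),\ (9,28).$$
The conditions $v-1=r(m-1)$ and $m^2\mid v$ leave $(r,v)=(7,8)$ or $(11,12)$, with $m=2$. So $\mathcal D$ is the unique Hadamard 3-design on 8 or 12 points, and $G$ is $L_2(7)$, $M_{11}$ or $L_2(11)$. The last group has no subgroup of index $b=22$.

**The case $s\ge2$, $m\le3$.** If $m=2$, then $\lambda=y+s(y-1)>k-1$, which is impossible. If $m=3$, then $\lambda=y+s(y-1)/2\le3y-1$, and $3\lambda$ divides $2s(s-1)$. The only solutions are $(y,s)=(2,4)$ and $(2,6)$, giving $(v,b,k)=(21,56,6)$ and $(22,77,6)$. Then $S$ is $L_3(4)$ or $M_{22}$, and a block stabiliser in $S$ is $A_6$ or $2^4{:}A_6$ respectively. Its unique orbit of length 6 is a hyperoval or a hexad. This is case 3.

It remains to exclude $s\ge2$ with $m\ge4$. Now $k\ge8$, $v\ge33$ and $\sqrt v<k\le v/4$.

**Three special degrees.** By (1),
$$\lambda=\frac{(k-1)(k-y)}{(k-1)^2-(v-1)(y-1)}.$$
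The pairs $(m,y)$ with $m\ge4$, $m^2y<v$ and positive denominator are:

* for $v=65$: $(4,4)$, $(5,2)$;
* for $v=126$: $(5,5)$, $(6,3)$, $(7,2)$;
* for $v=176$: $(5,7)$, $(6,4)$, $(7,3)$, $(8,2)$, $(9,2)$.

None gives an integer $\lambda\le k-1$. This excludes $Sz(8)$, $U_3(4)$, $U_3(5)$ and $HS$.

**Symplectic groups.** Let $S=Sp_{2l}(2)$ and $v=2^{l-1}(2^l\pm1)$. A transvection $x$ fixes $\varphi=2^{2l-2}$ points, so $v\le2\varphi+\sqrt\varphi$. Take a moved point $\beta$. Each of the $\lambda$ blocks through $\beta$ and $\beta^x$ contains at most $k-2$ fixed points. Every other block through $\beta$ is moved, so it contains at most $y$ fixed points. Thus $\lambda\varphi\le\lambda(k-2)+(r-\lambda)y$. Since $y/(k-1)\le2/7$ and $k\le v/4$,
$$\varphi\le k-2+\frac{y(v-k)}{k-1}\le\frac{13v}{28}-2<\varphi,$$
a contradiction.

**An overgroup of the block stabiliser.** For the remaining groups, choose a block $B$ and a maximal subgroup $M\ge G_B$. By Lemma 5.1, $M$ does not contain $S$. By Lemma 2.1, the distinct $M$-images of $B$ are disjoint. By flag-transitivity, their union is a single $M$-orbit $\Omega$. So $B$ is a block of imprimitivity for $M$ on $\Omega$, possibly equal to $\Omega$. Counting gives
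$$|G:M|\,|\Omega|=bk=vr\le v(v-1),\qquad |G:M|<v^{3/2}.\tag{7}$$

The subgroup $M$ is not a point stabiliser. Otherwise $r=|\Omega|=v-1$, so $k\mid r$ and $\lambda=k-1$. Then $y\mid r-\lambda$ gives $y\mid k-1$, which is absurd. This excludes $Co_3$, whose other maximal subgroups have index at least $11178>276^{3/2}$.

**The groups $L_2(q)$, $q\ge32$.** By (7), $|G:M|\le q(q+1)/8$. Dickson's list shows that $q=q_0^2$ and $M$ stabilises a subline. The orbit of length $q-q_0$ violates (7). So $\Omega$ is the subline, on which $M$ is primitive, and $B=\Omega$. Tangent sublines then give $y=1$, a contradiction.

**The groups $U_3(q)$ ($q\ge7$), $Sz(q)$ and ${}^2G_2(q)$ ($q\ge27$).** By [3], the only non-parabolic maximal subgroups of index less than $v^{3/2}$ are the stabilisers of a line of the Hermitian or Ree unital. They have index $q^2(q^2-q+1)$. The line has $q+1<k$ points, and every other orbit has length at least $(q^3-q)/2$. Hence $|G:M||\Omega|\ge v(v-1)(q-1)/2$, contrary to (7).

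**The groups $L_d(q)$, $d\ge3$.** The points are the 1-spaces of $V=\mathbb F_q^d$.

Suppose first that $B$ spans a proper subspace $W$. Let $W_0$ be a hyperplane of $W$ containing a point of $B$, and let $Y$ be the set of points of $B$ in $W_0$. Every $h\in GL(W_0)$ extends to some $g\in SL(V)$ with $W\cap W^g=W_0$. Then $B\ne B^g$ and $B\cap B^g=Y\cap Y^h$. So $|Y|=y\ge2$, and $Y$ is a block of imprimitivity for $PGL(W_0)$. It therefore consists of all points of $W_0$.

As $W_0$ was arbitrary, $B$ consists of all points of $W$, and $j=\dim W\ge3$. Since $b>v$, we have $j\le d-2$. But two $j$-spaces can then meet in dimension $j-1$ or $j-2$, giving two nonzero intersection sizes. Hence $B$ spans $V$.

Suppose $M$ stabilises a subspace $W$. Then $\Omega$ is the set of points outside $W$. We show that $B=\Omega$, which contradicts $k\le v/4$. If $W$ is a hyperplane, this holds because $M$ is 2-transitive on $\Omega$. Otherwise $B$ meets at least two fibres of the projection from $\Omega$ to the points of $V/W$. The stabiliser in $O_p(M)$ of a point of $\Omega$ is transitive on every other fibre, so $B$ is a union of fibres. Since $M$ is 2-transitive on the fibres, again $B=\Omega$.

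So $M$ is non-parabolic. As $v^{3/2}\le v(q^{d-1}-1)=\rho$, Lemma 6.1 applies to $M$. For $v\ge33$, its cases (f) and (g) have index greater than $v^{3/2}$. Therefore $d=4$ and $M$ has type $Sp_4(q)$. This group is primitive on all the points, which is the final contradiction. ∎

**Proof of Theorems A and C.** Necessity in Theorem A follows from Proposition 3.1, Lemma 4.3, and Propositions 4.4, 7.1 and 8.1.

Conversely, cases 1–3 are pairwise transitive by [11], and case 4 is covered by Proposition 3.1. In case 5, the group $7{:}3$ is 2-homogeneous on the seven parallel classes. The translations are transitive on the pairs of blocks taken from two given classes. So $G$ is edge-transitive.

Theorem C follows from Theorem A and Proposition 3.2. ∎
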